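\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\boldsymbol\Upsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\mathsf d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\bf Remark}

\begin{document}
\title{Talagrand's inequality for the unlabelled Ginibre ensemble}
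\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $N$, the unlabelled $N$-particle Ginibre ensemble satisfies Talagrand's quadratic transport inequality with the constant of a single Gaussian particle. This constant is optimal, and the result holds for the planar Coulomb gas at every inverse temperature $0<\beta\le2$. For the infinite Ginibre process we prove the same inequality, as well as a logarithmic Sobolev inequality for densities with semiconcave logarithm. Linearising these inequalities recovers Suzuki's spectral gaps, one for finite systems and two for the infinite system. We also show that the infinite system does not satisfy Talagrand's inequality with the constant that its gap would predict.
\end{abstract}

\maketitle

\section{Introduction}

The Ginibre ensemble is the eigenvalue distribution of a complex Gaussian matrix, and also the planar Coulomb gas at inverse temperature $\beta=2$. Its energy is not convex, and the eigenvalues of a non-normal matrix are not Lipschitz functions of the entries. The two usual routes to functional inequalities for random spectra are therefore closed. Suzuki \cite{Suz26} nevertheless found the spectral gap of the associated unlabelled diffusion: it is one for $N$ particles and two for infinitely many. Chafa\"i \cite{Cha26} obtained the finite-particle result independently.

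A spectral gap controls small perturbations of equilibrium. The purpose of this paper is to control arbitrary ones, by proving Talagrand's inequality \cite{Tal96} between quadratic transport cost and relative entropy.

Three features of the results deserve mention. First, nothing is lost for finitely many particles. The constant is exactly the Gaussian one, so the inequality contains the sharp spectral gap. It also gives Gaussian concentration for all symmetric Lipschitz observables, where a gap gives only exponential tails.

Second, the finite-particle proof makes no use of the determinantal structure. It covers all $0<\beta\le2$, and the inequality passes to every infinite-volume limit.

Third, the factor two gained by the infinite system persists for densities whose logarithm has a small upper Hessian bound, but not for all densities. Large holes are an obstruction.

\subsection{Main result}
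Let $\U$ be the space of locally finite sums of Dirac masses on $\C$, with the vague topology; it is a Polish space. The Ginibre point process $\mu$ is the determinantal probability measure on $\U$ with kernel $\pi^{-1}\exp(z\overline w-|z|^2/2-|w|^2/2)$. For $\gamma,\eta\in\U$ set
$$
\dist(\gamma,\eta)^2=\inf\Bigl\{\sum_i|x_i-y_i|^2:\ \gamma=\sum_i\delta_{x_i},\ \eta=\sum_i\delta_{y_i}\Bigr\}\in[0,\infty],
$$
with $\inf\emptyset=\infty$. For probability measures $\nu,\rho$ on $\U$, let $W_2(\nu,\rho)^2$ be the infimum of the integral of $\dist^2$ over all couplings of $\nu$ and $\rho$. Let $\Ent(\nu|\rho)=\int\log(\mathrm d\nu/\mathrm d\rho)\dd\nu$ if $\nu\ll\rho$, and $\Ent(\nu|\rho)=\infty$ otherwise.

A function $G:\U\to\R$ is \emph{$B$-local} if $G(\gamma)=G(\gamma|_B)$ for all $\gamma$, and \emph{local} if this holds for some compact $B\subset\C$. We write $G_N(z)=G(\sum_{i=1}^N\delta_{z_i})$ for $z\in\C^N$. A function $u$ on $\C^N$ is \emph{$\kappa$-semiconcave} if $u-\kappa|z|^2$ is concave, where $|z|^2=\sum_i|z_i|^2$. We call $G$ $\kappa$-semiconcave, or $C^1$, if every $G_N$ is. For a local $C^1$ function put
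$$
|\nabla G|^2(\gamma)=\sum_{x\in\gamma}|\nabla_xG(\gamma)|^2,\qquad \E(G)=\frac12\int_{\U}|\nabla G|^2\dd\mu .
$$
Cylinder functions are those of the form $\Theta(\langle f_1,\gamma\rangle,\dots,\langle f_m,\gamma\rangle)$ with $f_j\in C_c^\infty(\C\to\R)$ and $\Theta\in C_b^\infty(\R^m)$. The closure $(\E,\mathcal D)$ of $\E$ on cylinder functions is the Dirichlet form of the unlabelled Ginibre interacting Brownian motion; see \cite{Osa13,Suz26}.

\begin{theorem}[Infinite system]\label{thm:inf}
\leavevmode
\begin{enumerate}
\item[(a)] For every probability measure $\nu$ on $\U$,
\begin{equation}\label{eq:T2inf}
W_2(\nu,\mu)^2\le\Ent(\nu|\mu).
\end{equation}
The inequality becomes false if its right-hand side is multiplied by a constant smaller than $2/3$.
\item[(b)] Let $0<\kappa\le1$, and let $G$ be bounded, continuous, local, $C^1$ and $\kappa$-semiconcave. If $F=e^{G/2}$ satisfies $\int F^2\dd\mu=1$, then
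\begin{equation}\label{eq:LSI}
\int_{\U}F^2\log F^2\dd\mu\le\frac{2}{2-\kappa}\,\E(F).
\end{equation}
\end{enumerate}
\end{theorem}

Applying (b) to small multiples of a fixed function lets $\kappa$ tend to $0$, and gives $\Var(F)\le\frac12\E(F)$ on $\mathcal D$ (Remark~\ref{rem:gap}). This is the sharp inequality of \cite[Theorem~1]{Suz26}. In particular, the limiting value $1$ of the constant in \eqref{eq:LSI} is optimal.

\subsection{Finite particle case}
We call a function on $\C^N$ \emph{symmetric} if it is invariant under permutations of the coordinates, and \emph{circular} if it is invariant under $z\mapsto\lambda z$ for $|\lambda|=1$. Fix $0<\beta\le2$ and a continuous, symmetric, circular, plurisubharmonic function $\psi:\C^N\to\R$. Define the probability measure
\begin{equation}\label{eq:muN}
\mu_N(\mathrm dz)=\frac1{Z_N}|\Delta_N(z)|^\beta e^{-|z|^2-\psi(z)}\dd z,\qquad \Delta_N(z)=\prod_{i<j}(z_i-z_j).
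\end{equation}
It is well defined because $\psi\ge\psi(0)$ by the mean value inequality. The Ginibre ensemble is the case $\beta=2$, $\psi=0$. Let $\mu^{[N]}$ be the image of $\mu_N$ in $\U^{(N)}=\{\gamma:\gamma(\C)=N\}$. For bounded $g:\C^N\to\R$ and $c>0$ write
$$
Q_cg(z)=\inf_{y\in\C^N}\bigl\{g(y)+c|z-y|^2\bigr\},\qquad Q=Q_1 .
$$

\begin{theorem}[$N$-particle system]\label{thm:fin}
For every $N\ge1$ and every probability measure $\nu$ on $\U^{(N)}$,
\begin{equation}\label{eq:T2}
W_2(\nu,\mu^{[N]})^2\le\Ent(\nu|\mu^{[N]}).
\end{equation}
In dual form, every bounded continuous symmetric $g:\C^N\to\R$ satisfies
\begin{equation}\label{eq:dual}
\log\int e^{Qg}\dd\mu_N\le\int g\dd\mu_N .
\end{equation}
If $\psi=0$, equality holds in \eqref{eq:T2} when $\nu$ is obtained from $\mu^{[N]}$ by translating all particles by the same vector.
\end{theorem}

Taking $g=\varepsilon F$ in \eqref{eq:dual} and expanding to second order in $\varepsilon$, as usual, gives $\Var_{\mu_N}(F)\le\frac12\int|\nabla F|^2\dd\mu_N$ for symmetric $F\in C_c^\infty$. This is the sharp inequality of \cite[Theorem~2]{Suz26} and \cite[Theorem~1.1]{Cha26}.

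\begin{corollary}[Gaussian concentration]\label{cor:conc}
Let $\rho$ be $\mu$ or $\mu^{[N]}$, and let $F$ be a $\rho$-integrable Borel function with $|F(\gamma)-F(\eta)|\le\dist(\gamma,\eta)$. Then
$$
\rho\Bigl(F\ge\int F\dd\rho+r\Bigr)\le e^{-r^2},\qquad r\ge0 .
$$
\end{corollary}

For example, let $L_N=\frac1N\sum_i\delta_{z_i/\sqrt N}$, and let $X$ be the quadratic Wasserstein distance in the plane between $L_N$ and the circular law. Then $NX$ is $1$-Lipschitz, so
$$
\mu_N\bigl(|X-\mathbb EX|\ge r\bigr)\le2e^{-N^2r^2}\qquad\text{for all }N\ge1,\ r\ge0 .
$$

\subsection{Discussion}
On the real line the logarithmic interaction is convex on each ordering of the particles, and sharp inequalities follow from convexity \cite{CL20}. In the plane, the closest results are the Poincar\'e inequalities of \cite{Suz26,Cha26}. The class of perturbations $\psi$ in \eqref{eq:muN} is modelled on the one in \cite{Cha26}. Poincar\'e inequalities based on H\"ormander's estimate also appear in the work of Boursier and Lebl\'e \cite{BoLe26} on the one-component plasma, and we claim no novelty for the linearised form of Theorem~\ref{thm:fin}.

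Berman \cite{Bm19} used complex geometry to prove sharp sub-Gaussian bounds for \emph{linear} statistics in the same range of temperatures. Chafa\"i, Hardy and Ma\"ida \cite{CHM18} proved concentration of $L_N$ in the $W_1$ and bounded Lipschitz distances, through transport inequalities for measures on the plane. Uniform logarithmic Sobolev inequalities are known when the pair exponent is of order $1/N$ \cite{Ros26}; see also \cite{GLNW26} for gases on the torus. Here the pair exponent is of order one.

Two questions remain open. The first is the logarithmic Sobolev inequality for \emph{all} symmetric functions with a constant independent of $N$; see \cite[Problem~1.11]{Cha26}. Talagrand's inequality lies between the logarithmic Sobolev and Poincar\'e inequalities \cite{OV00}. Theorem~\ref{thm:fin} thus establishes the transport inequality that the Gaussian logarithmic Sobolev constant would imply, but we obtain logarithmic Sobolev inequalities only under a semiconcavity assumption. The second question is the best constant in \eqref{eq:T2inf}. We show that it lies in $[2/3,1]$, so it differs from the value $1/2$ suggested by the gap.

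\subsection{Proof outline}
For log-concave measures, transport and logarithmic Sobolev inequalities follow from the Pr\'ekopa--Leindler inequality \cite{BL00}. We use instead Berndtsson's complex version of Pr\'ekopa's theorem \cite{Ber06,Ber09}, which needs only plurisubharmonicity. The density of $\mu_N$ does not have a plurisubharmonic potential on $\C^N$. It does have one when $\beta\le2$ and the coordinates are the coefficients of the polynomial $\prod_i(X-z_i)$.

Berndtsson's theorem concerns minimal norms of holomorphic functions, which in general are smaller than the partition function in \eqref{eq:dual}. The two agree for circular weights, and this proves \eqref{eq:dual} for circular $g$. The main step is to remove that restriction. We show in Lemma~\ref{lem:rot} that
$$
\int e^{Qg}\dd\mu_N\le\int e^{Qg^\circ}\dd\mu_N,\qquad g^\circ(z)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta}z)\dd\theta .
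$$
For this we place the rotated copies of $g$ on the unit circle, extend them harmonically to the disc, and apply the minimum principle. Combining complex interpolation with Berndtsson's theorem goes back to Cordero-Erausquin's proof of Santal\'o's inequality \cite{CE02}, and the comparison of dual norms is inspired by Berndtsson and Lempert \cite{BL16}.

In the infinite system, Suzuki's projection estimate shows that the minimal norm and the partition function agree in the limit for every bounded local weight, whether circular or not. This gives Theorem~\ref{thm:inf}(b). Part (a) follows from Theorem~\ref{thm:fin} by semicontinuity.

\section{Proof of Theorem~\ref{thm:fin}}

\subsection{Minimal norms of symmetric holomorphic functions}
We use the Ohsawa--Takegoshi theorem with optimal constant, due to B\l ocki \cite[Theorem~1]{Blo13} (see also \cite{GZ15}), in the following form. Let $D\subset\C$ be an open disc with centre $\tau_0$ and area $|D|$, let $\varphi$ be plurisubharmonic on $D\times\C^N$, and let $f$ be entire on $\C^N$. Then there is a holomorphic function $\widetilde f$ on $D\times\C^N$ with $\widetilde f(\tau_0,\cdot)=f$ and
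\begin{equation}\label{eq:OT}
\frac1{|D|}\int_{D\times\C^N}|\widetilde f|^2e^{-\varphi}\le\int_{\C^N}|f|^2e^{-\varphi(\tau_0,\cdot)} .
\end{equation}
Let $\HH_N$ denote the space of symmetric entire functions in $L^2(\mu_N)$.

\begin{lemma}\label{lem:ext}
Let $D$ be an open disc with centre $\tau_0$. Let $G:D\times\C^N\to\R$ be bounded, continuous and symmetric in $z$, and suppose that $|z|^2-G(\tau,z)$ is plurisubharmonic. Then every $h\in\HH_N$ has a holomorphic extension $H$ to $D\times\C^N$, symmetric in $z$, with $H(\tau_0,\cdot)=h$ and
$$
\frac1{|D|}\int_D\int|H(\tau,\cdot)|^2e^{G(\tau,\cdot)}\dd\mu_N\dd\tau\le\int|h|^2e^{G(\tau_0,\cdot)}\dd\mu_N .
$$
Moreover, for each compact $L\subset\C^N$ there is $C_L$ such that $\sup_L|h|\le C_L\|h\|_{L^2(\mu_N)}$ for all $h\in\HH_N$.
\end{lemma}

\begin{proof}
Let $\mathsf e:\C^N\to\C^N$ be the map whose components are the elementary symmetric polynomials. It is proper and surjective, its fibres are the permutation orbits, and its complex Jacobian is $\pm\Delta_N$. Write $\Delta_N^2=P\circ\mathsf e$ with $P$ a polynomial. Over $\{P\ne0\}$ the map $\mathsf e$ is an $N!$-fold covering. Continuous symmetric functions factor continuously through $\mathsf e$, and symmetric entire functions factor through entire functions.

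Define the continuous function $V$ by $V(\tau,\mathsf e(z))=|z|^2+\psi(z)-G(\tau,z)$. It is plurisubharmonic on $D\times\{P\neq0\}$. A hypersurface is removable for continuous plurisubharmonic functions, so $V$ is plurisubharmonic on $D\times\C^N$. Since $\beta\le2$, the function
$$
\varphi(\tau,a)=V(\tau,a)+\Bigl(1-\frac\beta2\Bigr)\log|P(a)|
$$
is plurisubharmonic too; the last term is omitted when $\beta=2$. For entire $f$, the change of variables $a=\mathsf e(z)$ gives
\begin{equation}\label{eq:cov}
\int|f\circ\mathsf e|^2e^{G(\tau,\cdot)}\dd\mu_N=\frac{N!}{Z_N}\int_{\C^N}|f(a)|^2e^{-\varphi(\tau,a)}\dd a .
\end{equation}
Write $h=f\circ\mathsf e$, apply \eqref{eq:OT}, and set $H(\tau,z)=\widetilde f(\tau,\mathsf e(z))$.

For the last assertion take $G=0$. Since $\varphi$ is locally bounded above, the claim follows from \eqref{eq:cov} and the mean value inequality for $|f|^2$.
\end{proof}

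The next lemma is Berndtsson's theorem \cite{Ber06,Ber09} in our setting. We derive it from Lemma~\ref{lem:ext} by the method of Guan and Zhou \cite{GZ15}.

\begin{lemma}\label{lem:sup}
Let $\Omega\subset\C$ be open, and let $\tau\mapsto G(\tau,\cdot)$ be a continuous map from $\overline\Omega$ to the bounded continuous symmetric functions on $\C^N$, with the supremum norm. Suppose that $|z|^2-G(\tau,z)$ is plurisubharmonic on $\Omega\times\C^N$. For a compactly supported probability measure $\sigma$ on $\C^N$, define
$$
M(\tau)=\inf\Bigl\{\int|h|^2e^{G(\tau,\cdot)}\dd\mu_N:\ h\in\HH_N,\ \int h(\tau z)\,\sigma(\mathrm dz)=1\Bigr\}.
$$
Then $\log M$ is finite and continuous on $\overline\Omega$, and superharmonic on $\Omega$.
\end{lemma}

\begin{proof}
Put $\|h\|_\tau^2=\int|h|^2e^{G(\tau,\cdot)}\dd\mu_N$ and $\ell_\tau(h)=\int h(\tau z)\,\sigma(\mathrm dz)$. By the last assertion of Lemma~\ref{lem:ext} and Cauchy's estimates, $\ell_\tau$ is a bounded functional on $\HH_N$ that depends continuously on $\tau$ in the dual norm. It is non-zero because $\ell_\tau(1)=1$. The ratio $\|h\|_{\tau'}/\|h\|_\tau$ tends to $1$ as $\tau'\to\tau$, uniformly in $h\neq0$. Since $M(\tau)^{-1/2}$ is the norm of $\ell_\tau$ with respect to $\|\cdot\|_\tau$, the function $M$ is positive, finite and continuous.

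Let $D$ be a disc with centre $\tau_0$ and $\overline D\subset\Omega$. Take $h\in\HH_N$ with $\ell_{\tau_0}(h)=1$, and let $H$ be its extension from Lemma~\ref{lem:ext}. The function
$$
q(\tau)=\int H(\tau,\tau z)\,\sigma(\mathrm dz)
$$
is holomorphic on $D$, with $q(\tau_0)=1$. By the definition of $M$ we have $|q(\tau)|^2M(\tau)\le\|H(\tau,\cdot)\|_\tau^2$. In particular $q\in L^2(D)$, and the mean of the subharmonic function $\log|q|$ over $D$ is at least $0$. Jensen's inequality now gives
$$
\frac1{|D|}\int_D\log M\le\frac1{|D|}\int_D\log\bigl(|q|^2M\bigr)\le\log\Bigl(\frac1{|D|}\int_D\|H(\tau,\cdot)\|_\tau^2\dd\tau\Bigr)\le\log\|h\|_{\tau_0}^2 .
$$
Taking the infimum over $h$ shows that the mean of $\log M$ over $D$ is at most $\log M(\tau_0)$.
\end{proof}

\subsection{Rotation lemma}
We shall repeatedly use the identity
\begin{equation}\label{eq:leg}
c|z|^2-Q_cg(z)=\sup_{y\in\C^N}\bigl\{2c\Re\langle z,y\rangle-c|y|^2-g(y)\bigr\}.
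\end{equation}
It shows that $Q_cg$ is $c$-semiconcave, and hence continuous. Also $\inf g\le Q_cg\le g$, the map $Q_c$ is monotone and $1$-Lipschitz for the supremum norm, and it preserves both symmetry and circularity.

\begin{lemma}\label{lem:rot}
Let $g:\C^N\to\R$ be continuous, symmetric and compactly supported, and let $g^\circ$ be its average over rotations. Then
$$
\int e^{Qg}\dd\mu_N\le\int e^{Qg^\circ}\dd\mu_N .
$$
\end{lemma}

\begin{proof}
For $|\lambda|=1$ put $g_\lambda(y)=g(\overline\lambda y)$. For $|\tau|<1$ let $g_\tau(y)$ be the Poisson integral of $\lambda\mapsto g_\lambda(y)$, so that $g_0=g^\circ$. As $g$ has compact support, $\lambda\mapsto g_\lambda$ is continuous for the supremum norm. Hence so is $\tau\mapsto g_\tau$ on the closed unit disc.

Set $G(\tau,\cdot)=Qg_\tau$. By \eqref{eq:leg}, the continuous function $|z|^2-G(\tau,z)$ is the supremum over $y$ of
$$
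(\tau,z)\longmapsto2\Re\langle z,y\rangle-|y|^2-g_\tau(y).
$$
Each of these functions is pluriharmonic, so the supremum is plurisubharmonic. We apply Lemma~\ref{lem:sup} on the unit disc with
$$
\sigma=\frac1{A_R}\mathbf 1_{\{|z|\le R\}}e^{Qg}\mu_N,\qquad A_R=\int_{|z|\le R}e^{Qg}\dd\mu_N .
$$

Let $|\lambda|=1$, so that $G(\lambda,z)=Qg(\overline\lambda z)$. Suppose $\int h(\lambda z)\,\sigma(\mathrm dz)=1$. By the rotation invariance of $\mu_N$ and the Cauchy--Schwarz inequality,
$$
\int|h|^2e^{G(\lambda,\cdot)}\dd\mu_N=\int|h(\lambda z)|^2e^{Qg(z)}\mu_N(\mathrm dz)\ge A_R\int|h(\lambda z)|^2\sigma(\mathrm dz)\ge A_R .
$$
Thus $M\ge A_R$ on the unit circle, and the minimum principle gives $M(0)\ge A_R$. On the other hand, $h=1$ is admissible at $\tau=0$, so $M(0)\le\int e^{Qg^\circ}\dd\mu_N$. Let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fin}}\leavevmode

\step{Step 1. Circular functions}
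Let $g$ be bounded, continuous, symmetric and circular. On the strip $\Omega=\{0<\Re\tau<1\}$ put $G(\tau,\cdot)=Q(tg)$, where $t=\Re\tau$. By \eqref{eq:leg}, $|z|^2-G$ is convex in $(\tau,z)$, and hence plurisubharmonic. Apply Lemma~\ref{lem:sup} with $\sigma=\delta_0$, so that the constraint reads $h(0)=1$.

The measure $e^{Q(tg)}\mu_N$ is rotation invariant, and the mean of $|h(\lambda z)|^2$ over $|\lambda|=1$ is at least $|h(0)|^2$. Therefore $h=1$ is a minimiser, and
$$
\log M(\tau)=\Lambda(t):=\log\int e^{Q(tg)}\dd\mu_N .
$$
A superharmonic function of $\Re\tau$ alone is concave, so $\Lambda$ is concave on $[0,1]$. Since $\Lambda(0)=0$ and $Q(tg)\le tg$,
$$
\Lambda(1)\le\frac{\Lambda(t)}t\le\frac1t\log\int e^{tg}\dd\mu_N\xrightarrow{\ t\downarrow0\ }\int g\dd\mu_N .
$$
This is \eqref{eq:dual} for circular $g$.

\step{Step 2. General functions}
If $g$ is continuous, symmetric and compactly supported, Lemma~\ref{lem:rot} and Step~1 give
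$$
\log\int e^{Qg}\dd\mu_N\le\log\int e^{Qg^\circ}\dd\mu_N\le\int g^\circ\dd\mu_N=\int g\dd\mu_N .
$$
If $g$ is only bounded, continuous and symmetric, subtract a constant so that $g\le0$. Choose continuous compactly supported functions $\chi_k$ of $|z|$ with $0\le\chi_k\uparrow1$. Then $g\le\chi_kg$, so $\log\int e^{Qg}\dd\mu_N\le\int\chi_kg\dd\mu_N$. Letting $k\to\infty$ proves \eqref{eq:dual}.

\step{Step 3. Duality}
This step is the argument of Bobkov and G\"otze \cite{BG99}. Identify functions on the Polish space $(\U^{(N)},\dist)$ with symmetric functions on $\C^N$. Then $Qg(\gamma)=\inf_\eta\{g(\eta)+\dist(\gamma,\eta)^2\}$. Kantorovich duality \cite[Theorem~5.10]{Vil09} states that
$$
W_2(\nu,\mu^{[N]})^2=\sup_{g\in C_b(\U^{(N)})}\Bigl\{\int Qg\dd\nu-\int g\dd\mu^{[N]}\Bigr\}.
$$
The variational formula for entropy gives $\int Qg\dd\nu\le\Ent(\nu|\mu^{[N]})+\log\int e^{Qg}\dd\mu^{[N]}$. Hence \eqref{eq:dual} implies \eqref{eq:T2}.

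\step{Optimality}
Let $\psi=0$, and let $\nu$ be the translate of $\mu^{[N]}$ by $b\in\C$. Since $\Delta_N$ is translation invariant, $\nu$ has density $\exp(2\Re(\overline b\sum_iz_i)-N|b|^2)$ with respect to $\mu^{[N]}$. The mean of $\sum_iz_i$ is $0$ under $\mu^{[N]}$ and $Nb$ under $\nu$, so $\Ent(\nu|\mu^{[N]})=N|b|^2$. The map $\gamma\mapsto\sum_iz_i$ is $\sqrt N$-Lipschitz for $\dist$, so $W_2(\nu,\mu^{[N]})^2\ge N|b|^2$. Thus equality holds in \eqref{eq:T2}. \qed

\begin{remark}[On the hypotheses]
The labelled version of \eqref{eq:T2} has no uniform constant, since the labelled Poincar\'e inequality has none \cite[Remark~2.3]{Suz26}.

Some restriction on $\beta$ is also necessary. Take $N=2$ and $\psi=0$, and write $(z_1-z_2)/\sqrt2=re^{i\theta}$. The symmetric Lipschitz function $F=r\cos2\theta$ has variance $(\beta+2)/4$, while $\frac12\int|\nabla F|^2\dd\mu_2=5/4$. So the Poincar\'e inequality implied by \eqref{eq:T2} fails for $\beta>3$. We do not know whether \eqref{eq:T2} holds for $2<\beta\le3$.
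\end{remark}

\section{Proof of Theorem~\ref{thm:inf}}
In this section $\beta=2$ and $\psi=0$, unless stated otherwise. Then $\mu^{[N]}$ is determinantal, its intensity is at most $1/\pi$, and $\mu^{[N]}\to\mu$ weakly on $\U$ because the kernels converge locally uniformly; see \cite[Theorem~5]{Sos00} and \cite[Section~3.2]{Suz26}.

\subsection{Projection estimate}
The following lemma is a reformulation of \cite[Lemma~3.1]{Suz26}. We include a condensed version of that proof.

\begin{lemma}[Suzuki]\label{lem:proj}
Let $\Phi:\U\to\R$ be bounded, Borel and local. There are numbers $r_N\to0$ such that
$$
\Bigl|\int\Phi_Nh\dd\mu_N\Bigr|\le r_N\|h\|_{L^2(\mu_N)}\qquad\text{for all }h\in\HH_N\text{ with }h(0)=0 .
$$
\end{lemma}

\begin{proof}
Let $\Phi$ be $B$-local with $B$ compact. Put $m(\mathrm dz)=e^{-|z|^2}\mathrm dz$ and $\phi_k(z)=z^k/\sqrt{\pi k!}$. Norms and inner products below are those of $L^2(m^{\otimes N})$.

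The normalised Slater determinants $\phi_I$, indexed by the $N$-element sets $I\subset\{0,1,\dots\}$, form an orthonormal basis of the antisymmetric entire functions in this space. The determinant $\Psi=\phi_{\{0,\dots,N-1\}}$ satisfies $|\Psi|^2m^{\otimes N}=\mu_N$. Let $\Pi$ be the orthogonal projection of $L^2(m)$ onto the closed span of $\{\phi_k:k\ge N\}$, and let $\Pi_i$ denote $\Pi$ acting in the variable $z_i$. Then $\sum_i\Pi_i\phi_I=n_I\phi_I$, where $n_I=\#\{k\in I:k\ge N\}$ is at least $1$ unless $\phi_I=\Psi$.

By rotation invariance, $\int h\dd\mu_N=h(0)=0$. Hence $h\Psi=\sum_{n_I\ge1}c_I\phi_I$. The function $w=\sum_{n_I\ge1}n_I^{-1}c_I\phi_I$ satisfies $\sum_i\Pi_iw=h\Psi$ and $\sum_i\|\Pi_iw\|^2\le\|h\Psi\|^2$. Therefore
$$
\Bigl|\int\Phi_Nh\dd\mu_N\Bigr|=\Bigl|\sum_i\langle\Pi_iw,\Pi_i(\Phi_N\Psi)\rangle\Bigr|\le\|h\|_{L^2(\mu_N)}\Bigl(\sum_i\|\Pi_i(\Phi_N\Psi)\|^2\Bigr)^{1/2}.
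$$
Let $\Phi^{(i)}=\Phi(\sum_{j\ne i}\delta_{z_j})$. This function does not depend on $z_i$, and it equals $\Phi_N$ when $z_i\notin B$. Since $\Pi_i\Psi=0$,
$$
\Pi_i(\Phi_N\Psi)=\Pi_i\bigl(\mathbf 1_B(z_i)(\Phi_N-\Phi^{(i)})\Psi\bigr).
$$
The squared Hilbert--Schmidt norm of $\Pi\mathbf 1_B$ is $\varepsilon_N=\sum_{k\ge N}\int_B|\phi_k|^2\dd m$. This is the tail of a series with sum $|B|/\pi$, so $\varepsilon_N\to0$. Finally,
$$
\sum_i\|\Pi_i(\Phi_N\Psi)\|^2\le4\|\Phi\|_\infty^2\,\varepsilon_N\int\gamma(B)\,\mu^{[N]}(\mathrm d\gamma)\le\frac4\pi\|\Phi\|_\infty^2|B|\,\varepsilon_N=:r_N^2 . \qedhere
$$
\end{proof}

\subsection{Concavity in infinite volume}
For bounded $g:\U\to\R$ define $Q_cg(\gamma)=\inf_\eta\{g(\eta)+c\,\dist(\gamma,\eta)^2\}$. Configurations at finite distance have the same number of points, so $(Q_cg)_N=Q_c(g_N)$.

\begin{lemma}\label{lem:loc}
If $g$ is bounded, continuous and local, then so is $Q_cg$.
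\end{lemma}

\begin{proof}
Let $g$ be $B$-local, and let $B'$ be the closed neighbourhood of $B$ of radius $\sqrt{\osc(g)/c}$, where $\osc(g)=\sup g-\inf g$. In the infimum we need only consider displacements of the points of $\gamma$ whose squared lengths sum to at most $\osc(g)/c$. Under such a displacement, a point outside $B'$ stays outside $B$. It does not affect $g$ and is best left unmoved. Hence $Q_cg$ is $B'$-local.

Let $\gamma_k\to\gamma$ vaguely. Choose a disc containing $B'$ whose boundary carries no point of $\gamma$. For large $k$, the configurations $\gamma_k$ and $\gamma$ have the same number $n$ of points in this disc, and these points can be labelled so as to converge. Since $Q_c(g_n)$ is continuous on $\C^n$, we get $Q_cg(\gamma_k)\to Q_cg(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $1\le c<2$, and let $g$ be bounded, continuous and local. Suppose that $Q_c(tg)$ is $(2-c)$-semiconcave for every $t\in[0,1]$. Then
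$$
\Lambda(t)=\log\int_{\U}e^{Q_c(tg)}\dd\mu
$$
is concave on $[0,1]$.
\end{lemma}

\begin{proof}
\step{Step 1. Plurisubharmonicity}
Fix $N$ and put $u(t,z)=Q_c(tg_N)(z)$. By \eqref{eq:leg}, $u-c|z|^2$ is jointly concave in $(t,z)$. By assumption, $u-(2-c)|z|^2$ is concave in $z$. We claim that $|z|^2-u(\Re\tau,z)$ is plurisubharmonic for $0<\Re\tau<1$.

Both concavity properties are preserved by mollification, so we may assume that $u$ is smooth. Consider a complex line $\zeta\mapsto(\tau_0+\zeta a,z_0+\zeta v)$. After multiplying $(a,v)$ by a complex number of modulus one, we may take $a$ real. The Laplacian in $\zeta$ of $u(\Re\tau,z)$ is then the sum of the second derivatives of $u$ in the real directions $(a,v)$ and $(0,iv)$. It is therefore at most
$$
2c|v|^2+2(2-c)|v|^2=4|v|^2 .
$$
The right-hand side is the Laplacian of $|z_0+\zeta v|^2$, which proves the claim.

\step{Step 2. Passage to the limit}
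Lemma~\ref{lem:sup}, applied on the strip with $\sigma=\delta_0$, shows that the logarithm of
$$
M_N(t)=\inf\Bigl\{\int|1+h|^2e^{Q_c(tg_N)}\dd\mu_N:\ h\in\HH_N,\ h(0)=0\Bigr\}
$$
is concave on $[0,1]$. Fix $t$ and put $\Phi=e^{Q_c(tg)}$. This function is bounded, continuous and local by Lemma~\ref{lem:loc}, and $\Phi\ge b:=e^{-\|g\|_\infty}$. For $h$ as above, Lemma~\ref{lem:proj} gives
$$
\int|1+h|^2\Phi_N\dd\mu_N\ge\int\Phi_N\dd\mu_N-2r_N\|h\|_{L^2(\mu_N)}+b\|h\|_{L^2(\mu_N)}^2\ge\int\Phi_N\dd\mu_N-\frac{r_N^2}b .
$$
Since $h=0$ is admissible, it follows that $M_N(t)-\int\Phi\dd\mu^{[N]}\to0$. By weak convergence, $\log M_N(t)\to\Lambda(t)$. Thus $\Lambda$ is a pointwise limit of concave functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inf}}\leavevmode

\step{Step 1. Semicontinuity}
We first recall why $\dist$ is lower semicontinuous on $\U\times\U$. Suppose that $\gamma_k\to\gamma$, $\eta_k\to\eta$ and $\dist(\gamma_k,\eta_k)^2<C$. Choose matchings $p_k$ of cost less than $C$, viewed as integer-valued measures on $\C\times\C$ with marginals $\gamma_k$ and $\eta_k$. They are supported in $\{|x-y|^2\le C\}$, a set on which both coordinate projections are proper. Hence a subsequence converges vaguely to an integer-valued measure with marginals $\gamma$ and $\eta$. Its cost is at most $C$, so $\dist(\gamma,\eta)^2\le C$.

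Couplings of two weakly convergent sequences of probability measures are tight, and their limit points couple the limits. It follows that $W_2$ is jointly lower semicontinuous for weak convergence.

\step{Step 2. The transport inequality}
Let $\nu=f\mu$, and suppose first that $f$ is continuous, bounded and bounded away from zero. The measures $\nu_N=f\mu^{[N]}/\int f\dd\mu^{[N]}$ converge weakly to $\nu$, and $\Ent(\nu_N|\mu^{[N]})\to\Ent(\nu|\mu)$. Theorem~\ref{thm:fin} and Step~1 give \eqref{eq:T2inf}.

Now let $f$ be any density of finite entropy. Truncate $f$ to take values in $[1/k,k]$, approximate the truncation in $L^1(\mu)$ by continuous functions with the same bounds, and normalise. This produces densities of the previous kind that converge to $f$ in $L^1(\mu)$ and whose entropies converge to that of $f$. A second application of Step~1 proves \eqref{eq:T2inf} in general.

\step{Step 3. Large holes}
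Let $\nu_R$ be $\mu$ conditioned to have no point in $\{|x|<R\}$. The logarithm of the probability of this event is $-(\frac14+o(1))R^4$ as $R\to\infty$ \cite[Proposition~7.2.1]{HKPV09}. Thus $\Ent(\nu_R|\mu)=(\frac14+o(1))R^4$.

In any coupling of $\mu$ with $\nu_R$, each point $x$ in the disc has to move a distance of at least $R-|x|$. As $\mu$ has intensity $1/\pi$,
$$
W_2(\nu_R,\mu)^2\ge\frac1\pi\int_{|x|<R}(R-|x|)^2\dd x=\frac{R^4}6 .
$$
Hence $\liminf_{R\to\infty}W_2(\nu_R,\mu)^2/\Ent(\nu_R|\mu)\ge2/3$, which completes the proof of (a).

\step{Step 4. An interpolation for part \textup{(b)}}
Put $c=2-\kappa\ge\kappa$ and $g=-Q_c(-G)$. By Lemma~\ref{lem:loc}, $g$ is bounded, continuous and local, and
\begin{equation}\label{eq:g}
g_N(y)=\sup_{z\in\C^N}\bigl\{G_N(z)-c|z-y|^2\bigr\}.
\end{equation}
We check the hypothesis of Lemma~\ref{lem:conc}, namely that $Q_c(tg)$ is $\kappa$-semiconcave for $t\in[0,1]$. If $\kappa=1$, this follows from \eqref{eq:leg}. If $\kappa<1$, let $K=c\kappa/(c-\kappa)$. Then $(c-\kappa)(c+K)=c^2$, so the quadratic form
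$$
\kappa|z|^2-c|z-y|^2-K|y|^2
$$
is negative semidefinite. Consequently $G_N(z)-c|z-y|^2-K|y|^2$ is jointly concave in $(z,y)$, and its supremum over $z$ is concave in $y$. Thus $g$ is $K$-semiconcave, and so is $tg$ for $t\in[0,1]$.

With $s=c/(c+K)$, substitute $y=sz+v$ to write
$$
Q_c(tg_N)(z)=\inf_{v\in\C^N}\bigl\{tg_N(sz+v)+c|(1-s)z-v|^2\bigr\}.
$$
For fixed $v$, the expression in braces is semiconcave in $z$ with constant $Ks^2+c(1-s)^2=cK/(c+K)=\kappa$. An infimum of $\kappa$-semiconcave functions is $\kappa$-semiconcave, as required. So the function $\Lambda$ of Lemma~\ref{lem:conc} is concave.

\step{Step 5. The logarithmic Sobolev inequality}
Boundedness and semiconcavity imply $|\nabla G|^2\le4\kappa\osc(G)$. Hence
$$
S=G-\frac{|\nabla G|^2}{4c}
$$
is a bounded local function. Given $z\in\C^N$, let $y=z-\nabla G_N(z)/(2c)$. The function maximised in \eqref{eq:g} is concave and has a critical point at $z$, so $g_N(y)=S_N(z)$. Using this $y$ in the definition of $Q_c(tg_N)(z)$ gives
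\begin{equation}\label{eq:tan}
Q_c(tg)\le tS+\frac{|\nabla G|^2}{4c}=G-(1-t)S .
\end{equation}
Also $Q_cg\ge G$ by \eqref{eq:g}. We have verified both inequalities on finite configurations, and they extend to $\U$ by locality. In particular $Q_cg=G$, and so $\Lambda(1)=0=\Lambda(0)$.

By concavity $\Lambda\ge0$ on $[0,1]$, and \eqref{eq:tan} yields
$$
\int e^{G-(1-t)S}\dd\mu\ge1=\int e^G\dd\mu,\qquad 0\le t\le1 .
$$
Differentiating at $t=1$ gives $\int Se^G\dd\mu\le0$, that is,
$$
\int Ge^G\dd\mu\le\frac1{4(2-\kappa)}\int|\nabla G|^2e^G\dd\mu .
$$
Since $\E(F)=\frac18\int|\nabla G|^2e^G\dd\mu$, this is \eqref{eq:LSI}. \qed

\begin{remark}[Other temperatures]
Steps 1 and 2 use only Theorem~\ref{thm:fin} and weak convergence, and \eqref{eq:T2} is invariant under translations of the plane. Therefore \eqref{eq:T2inf} holds for every weak limit point on $\U$ of translates of the gases \eqref{eq:muN} with $0<\beta\le2$. This includes limits taken at the edge.
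\end{remark}

\begin{remark}[Recovering the gap]\label{rem:gap}
Let $F$ be a cylinder function whose Hessians $D^2F_N$ are bounded in operator norm, uniformly in $N$. Then $G=\varepsilon F-\log\int e^{\varepsilon F}\dd\mu$ is $\kappa$-semiconcave with $\kappa=O(\varepsilon)$. Expanding \eqref{eq:LSI} gives
$$
\frac{\varepsilon^2}2\Var(F)\le\frac{\varepsilon^2}4\E(F)+o(\varepsilon^2),
$$
so $\Var(F)\le\frac12\E(F)$.

For a general cylinder function $F$, built from $f_1,\dots,f_m$, choose $f_0$ to be the square of a smooth compactly supported function that equals $1$ on their supports. Then $|\nabla f_j|^2\le Cf_0$ for $0\le j\le m$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. For each $k\ge1$, the cylinder function $F^{(k)}=F\,\chi(\langle f_0,\gamma\rangle/k)$ has Hessians bounded uniformly in $N$. Moreover $|\nabla F^{(k)}|^2\le C'\langle f_0,\gamma\rangle$ uniformly in $k$. By dominated convergence the inequality passes to $F$, and by density to all of $\mathcal D$.
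\end{remark}

\subsection{Proof of Corollary~\ref{cor:conc}}
Suppose first that $F$ is bounded. For $s>0$, let $\nu$ be the probability measure proportional to $e^{sF}\rho$, and put $H=\Ent(\nu|\rho)$. By \eqref{eq:T2inf} or \eqref{eq:T2}, we have $\int F\dd\nu-\int F\dd\rho\le W_2(\nu,\rho)\le\sqrt H$. Hence
$$
\log\int e^{sF}\dd\rho=s\int F\dd\nu-H\le s\int F\dd\rho+s\sqrt H-H\le s\int F\dd\rho+\frac{s^2}4 .
$$
Truncation and Fatou's lemma extend this bound to integrable $F$. Markov's inequality with $s=2r$ concludes the proof. \qed

\end{document}
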